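\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newenvironment{entry}
{\begin{list}{}{\setlength{\labelwidth}{55pt}%
\setlength{\leftmargin}{62pt}\setlength{\itemsep}{.3pc}}}
{\end{list}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}

\begin{document}

\title[A short proof of Treil's theorem]
{The problem of ideals of $H^\infty$: a short proof of Treil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=(f_k)$ be a finite or infinite sequence of analytic functions in the unit disc with $|f|^2=\sum|f_k|^2\le1$. A theorem of S.~Treil says that an analytic function $\tau$ can be written as $\sum g_kf_k$, with $g_k$ analytic and $\sum|g_k|^2$ bounded, as soon as
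$$
|\tau|\le |f|^2\,\psi(\ln|f|^{-2})
$$
for a bounded, non-increasing, integrable $\psi$. We give a short proof, which consists of the Hahn--Banach theorem and two applications of one elementary consequence of Green's formula. It produces a solution of norm at most $2\psi(0)+2e\int_0^\infty\psi(x)\,dx$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{entry}
\item[$\D$, $\T$] the open unit disc and its boundary;
\item[$m$] arc length on $\T$ divided by $2\pi$;
\item[$\mu$] the measure $\frac2\pi\ln\frac1{|z|}\,dx\,dy$ on $\D$;
\item[$\p,\pb,\Delta$] $\p=\p/\p z$, $\pb=\p/\p\bar z$, and $\Delta=\p\pb$;
\item[$E$, $E^*$] a separable Hilbert space and its dual; we fix an orthonormal basis and write their elements as columns and rows, so that $gf=\sum g_kf_k$ for $f\in E$, $g\in E^*$;
\item[$|\cdot|$, $\La\cdot,\cdot\Ra$] the norm and the inner product of vectors, the latter linear in its first argument;
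\item[$\|\cdot\|_p$] the norm in $L^p(\T,m)$, for scalar or vector functions;
\item[$L^p_E$, $H^\infty_E$] the $E$-valued Lebesgue space on $\T$, and the space of bounded analytic functions $\D\to E$, identified with their boundary values.
\end{entry}

\setcounter{section}{-1}
\section{Introduction and main result}

Given $f\in H^\infty_E$ and $\tau\in H^\infty$, we look for $g\in H^\infty_{E^*}$ such that
$$
gf=\tau .
$$
For $E=\C^n$ this asks whether $\tau$ lies in the ideal of $H^\infty$ generated by the entries of $f$. The obvious necessary condition $|\tau|\le C|f|$ is sufficient when $\tau=1$, by Carleson's corona theorem \cite{Car}, but an example of Rao \cite{Rao} shows that it is not sufficient in general. One therefore asks for which $\f$ the inequality $|\tau|\le\f(|f|)$ guarantees a solution.

T.~Wolff showed that $\f(s)=s^3$ does, see \cite[Ch.~VIII]{Gar}. The same is true of $s^p$ for every $p>2$, while Treil \cite{Tr02} proved that $s^2$ fails. Logarithmic corrections to $s^2$ were found by Cegrell \cite{Ceg}, Lin \cite{Lin}, Pau \cite{Pau} and Trent \cite{Trent}, none of them going below the exponent $3/2$ of the logarithm. The following result, \cite[Theorem 0.1]{Tr07}, allows every exponent greater than $1$. We state it with the bound that our proof gives.

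\begin{thm}[Treil]\label{main}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-increasing and integrable. Put
$$
a:=\psi(0),\qquad b:=\int_0^\infty\psi(x)\,dx,\qquad
\f(s):=s^2\psi(\ln s^{-2}),\quad \f(0):=0 .
$$
Suppose that $f\in H^\infty_E$, $\|f\|_\infty\le1$, and that $\tau\in H^\infty$ satisfies
\begin{equation}\label{hyp}
|\tau(z)|\le\f(|f(z)|),\qquad z\in\D .
\end{equation}
Then $gf=\tau$ for some $g\in H^\infty_{E^*}$ with $\|g\|_\infty\le 2a+2eb$.
\end{thm}

We know of two earlier proofs. The original one in \cite{Tr07} restates the problem in terms of analytic projections and applies a generalized Nehari theorem. The resulting Hankel form is estimated by embedding theorems on holomorphic vector bundles, which involve $\tau^{1/2}$ and a lemma of F.~Nazarov on majorants of $\psi$. Hartz and Wick \cite{HW}, working with finitely many generators, pass instead to an $H^2$ problem by Leech's theorem. They then use Treil's embedding theorems together with a further Carleson measure estimate.

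None of these tools is needed below. We use only Green's formula, the Hahn--Banach theorem with the duality $(L^1_E)^*=L^\infty_{E^*}$, and Montel's theorem. The general plan, duality followed by Green's formula, is Wolff's \cite{Gam,Gar}. The other ideas that we borrow are identified in Section~\ref{s4}.

\begin{rem}
If $0<\delta\le|f|\le1$, take $\tau=1$ and $\psi=\delta^{-2}\mathbf 1_{[0,\ln\delta^{-2}]}$. This gives the corona theorem with
$$
\|g\|_\infty\le 2\delta^{-2}+2e\,\delta^{-2}\ln\delta^{-2}.
$$
The order of growth is that found by Uchiyama \cite{Uch}. The leading coefficient $2e\approx5.44$ is smaller than the coefficient $\approx 8.39$ obtained in \cite{TW}.
\end{rem}

\section{Reduction to the main estimate}

We first remove all questions of smoothness, and then show that Theorem~\ref{main} follows from the inequality \eqref{est} below.

\subsection{Regular data}\label{s1.1}
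Call the data of the theorem \emph{regular} if $f$ and $\tau$ are analytic in a neighborhood of $\overline\D$, the vector $f$ does not vanish there, and $\psi$ extends to a smooth non-increasing function on $\R$. For such data \eqref{hyp} holds on $\overline\D$ by continuity.

It is enough to prove the theorem for regular data. Indeed, for arbitrary data and $0<r<1$ put
$$
f_r(z):=\bigl(rf(rz),\sqrt{1-r^2}\,\bigr)\in E\oplus\C,\qquad \tau_r(z):=\tau(rz).
$$
Then $f_r$ has no zeros, and $|f(rz)|\le|f_r(z)|\le1$. Since $\f$ is non-decreasing, $|\tau_r|\le\f(|f_r|)$. Extend $\psi$ by the value $a$ to $x<0$, and let $\psi_r$ be its convolution with a smooth probability density supported in $[0,1-r]$. This function is smooth and non-increasing, and
$$
\psi_r\ge\psi,\qquad \psi_r(0)=a,\qquad \int_0^\infty\psi_r(x)\,dx\le b+(1-r)a .
$$
The regular case, applied to $f_r,\tau_r,\psi_r$, gives analytic rows $(g_r,\gamma_r)$ of norm at most $2a+2eb+2e(1-r)a$ such that
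$$
r\,g_r(z)f(rz)+\sqrt{1-r^2}\,\gamma_r(z)=\tau(rz),\qquad z\in\D .
$$
Apply Montel's theorem to each coordinate of $g_r$ and take a diagonal sequence $r\to1$. Along it, $g_r(z)\to g(z)$ weakly for every $z\in\D$, where $g$ is analytic and $\|g\|_\infty\le2a+2eb$. As $f(rz)\to f(z)$ in norm, $gf=\tau$.

From now on the data are regular. We also assume $b>0$, since otherwise $\tau=0$.

\subsection{The wedge product}
For $x,y\in E$ let $x\wedge y:=(x_jy_k-x_ky_j)_{j<k}$, regarded as a vector in $\ell^2$. Multiplying out gives Lagrange's identity
\begin{equation}\label{lag}
\La x\wedge y,\,x\wedge v\Ra=|x|^2\La y,v\Ra-\La y,x\Ra\La x,v\Ra ,
\end{equation}
and in particular
\begin{equation}\label{pyth}
|x\wedge y|^2+|\La y,x\Ra|^2=|x|^2|y|^2 .
\end{equation}
The wedge product is bilinear and bounded, so the wedge product of two analytic functions is analytic. Also, $x\wedge x=0$.

\subsection{Duality}
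The main estimate says that for every $E$-valued analytic polynomial $h$ with $h(0)=0$
\begin{equation}\label{est}
\left|\int_\T\tau\,\frac{\La h,f\Ra}{|f|^2}\,dm\right|\le(a+2eb)\,\|f\wedge h\|_1 .
\end{equation}
Let us deduce the theorem from it. Consider the subspace of $L^1_E$ formed by the functions
$$
v=kf-h,
$$
where $k\in C(\T)$ is scalar and $h$ is as above. On $\T$ we have
$$
\tau k=\tau\,\frac{\La v,f\Ra}{|f|^2}+\tau\,\frac{\La h,f\Ra}{|f|^2},
\qquad |\tau|\le a|f|^2,\qquad |f\wedge h|=|f\wedge v|\le|v| .
$$
Hence \eqref{est} implies
$$
\left|\int_\T\tau k\,dm\right|\le(2a+2eb)\,\|v\|_1 .
$$
So $v\mapsto\int_\T\tau k\,dm$ is a well-defined bounded linear functional on this subspace. By the Hahn--Banach theorem there is $g\in L^\infty_{E^*}$ with $\|g\|_\infty\le2a+2eb$ and
$$
\int_\T g\,(kf-h)\,dm=\int_\T\tau k\,dm\qquad\text{for all such }k,h .
$$
The choice $k=0$ shows that the Fourier coefficients of $g$ with negative indices vanish, that is, $g\in H^\infty_{E^*}$. The choice $h=0$ shows that $gf=\tau$ a.e.\ on $\T$, and therefore in $\D$.

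It remains to prove \eqref{est}.

\section{An Uchiyama type lemma}

In our normalization Green's formula reads
\begin{equation}\label{green}
\int_\D\Delta V\,d\mu=\int_\T V\,dm-V(0),\qquad V\in C^2(\overline\D).
\end{equation}
If $F$ and $H$ are analytic functions with values in a Hilbert space and $F$ has no zeros, the quotient rule and \eqref{lag} give
\begin{equation}\label{dbar}
\pb\,\frac{\La H,F\Ra}{|F|^2}
=\frac{|F|^2\La H,F'\Ra-\La H,F\Ra\La F,F'\Ra}{|F|^4}
=\frac{\La F\wedge H,\,F\wedge F'\Ra}{|F|^4}.
\end{equation}
Since $\p\ln|F|^2=\La F',F\Ra/|F|^2$, the case $H=F'$ is the familiar formula
\begin{equation}\label{curv}
\Delta\ln|F|^2=\frac{|F\wedge F'|^2}{|F|^4}.
\end{equation}

\begin{lm}\label{lem}
Let $G$ be analytic in a neighborhood of $\overline\D$, with values in a separable Hilbert space. Then for all real-valued $w\in C^2(\overline\D)$ and $\lambda\in C(\overline\D)$
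\begin{equation}\label{key}
\int_\D e^w\Bigl(\lambda\,|G'+2(\p w)G|+(\Delta w-\lambda^2)\,|G|\Bigr)\,d\mu
\le\int_\T e^w|G|\,dm .
\end{equation}
\end{lm}

\begin{proof}
We may assume that $G$ has no zeros. Otherwise, append a constant coordinate $\e>0$ to $G$ and let $\e\to0$; both integrands in \eqref{key} converge uniformly.

Put $S:=e^w|G|$ and $D:=G'+2(\p w)G$. Since $G\wedge G'=G\wedge D$, differentiation and \eqref{curv} give
$$
\p\ln S=\frac{\La D,G\Ra}{2|G|^2},\qquad
\Delta\ln S=\Delta w+\frac{|G\wedge D|^2}{2|G|^4}.
$$
Using \eqref{pyth}, and then the inequality $t^2/4\ge\lambda t-\lambda^2$, we get
\begin{equation}\label{point}
\frac{\Delta S}{S}=\Delta\ln S+|\p\ln S|^2
\ge\Delta w+\frac{|D|^2}{4|G|^2}
\ge\Delta w+\lambda\frac{|D|}{|G|}-\lambda^2 .
\end{equation}
Multiply by $S$ and integrate with respect to $\mu$. This gives \eqref{key}, because $\int_\D\Delta S\,d\mu\le\int_\T S\,dm$ by \eqref{green}.
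\end{proof}

\section{Main estimate}

We now prove \eqref{est}. Put
$$
\Phi:=\tau\,\frac{\La h,f\Ra}{|f|^2},\qquad W:=f\wedge h,\qquad
u:=\ln|f|^2,\qquad \lambda:=e^{-u}|f\wedge f'| .
$$
On $\overline\D$ we have $u\le0$, and $\Delta u=\lambda^2$ by \eqref{curv}. The hypothesis \eqref{hyp} becomes
\begin{equation}\label{hyp2}
|\tau|e^{-u}\le\psi(-u)\le a .
\end{equation}

By \eqref{dbar}, $\pb\Phi=e^{-2u}\La\tau W,\,f\wedge f'\Ra$. Both entries of this inner product are analytic, so
$$
\Delta\Phi=e^{-2u}\bigl\La(\tau W)'-2(\p u)\tau W,\ f\wedge f'\bigr\Ra .
$$
Since $\Phi(0)=0$, Green's formula yields
$$
\left|\int_\T\Phi\,dm\right|\le\int_\D|\Delta\Phi|\,d\mu
\le\int_\D e^{-u}\lambda\,\bigl|(\tau W)'-2(\p u)\tau W\bigr|\,d\mu .
$$
The last integral is the first term in \eqref{key} for $G=\tau W$ and $w=-u$. For this choice $\Delta w-\lambda^2=-2\Delta u$, so Lemma~\ref{lem} and \eqref{hyp2} give
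\begin{align}
\left|\int_\T\Phi\,dm\right|
&\le\int_\T e^{-u}|\tau W|\,dm+2\int_\D e^{-u}|\tau W|\,\Delta u\,d\mu\notag\\
&\le a\|W\|_1+2\int_\D|W|\,\psi(-u)\,\Delta u\,d\mu .\label{first}
\end{align}

To bound the remaining integral, take a new weight
$$
w:=\frac1b\int_{-u}^\infty\psi(x)\,dx .
$$
Then $0\le w\le1$ on $\overline\D$, and because $\psi'\le0$,
$$
b\,\Delta w=\psi(-u)\,\Delta u-\psi'(-u)\,|\p u|^2\ge\psi(-u)\,\Delta u\ge0 .
$$
Lemma~\ref{lem} with this weight, with $G=W$, and with $0$ in place of $\lambda$ gives
\begin{equation}\label{second}
\int_\D|W|\,\psi(-u)\,\Delta u\,d\mu
\le b\int_\D e^w|W|\,\Delta w\,d\mu
\le b\int_\T e^w|W|\,dm\le eb\,\|W\|_1 .
\end{equation}
Substituting \eqref{second} into \eqref{first} we obtain \eqref{est}. Theorem~\ref{main} is proved. \hfill\qed

\section{Concluding remarks}\label{s4}

\subsection{Sources of the argument}
The antisymmetric expressions $f\wedge h$ and $f\wedge f'$ come from the Koszul complex. They are standard in Wolff's proof and in its versions for infinitely many generators by Rosenblum, Tolokonnikov and Uchiyama, see \cite[Appendix~3]{Nik}. For $\lambda=0$, Lemma~\ref{lem} is the $H^1$ form of Uchiyama's lemma, with the usual exponential weight, see \cite{Nik,TW}. For $w=0$ the computation \eqref{point} is the one behind the Hardy--Stein formula for the $H^1$ norm. Differential inequalities for the first power of a weighted modulus are also a known route to uniform estimates for $\pb$, see Berndtsson \cite{Ber}.

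From Treil \cite{Tr07} we take the idea that only the curvature $\Delta\ln|f|^2$ should be estimated, and that this can be done with a bounded function of $\ln|f|^2$. Inequality \eqref{second} is an $H^1$ counterpart of his Lemma~2.3. The closest precedent for \eqref{first} is in Hartz and Wick \cite{HW}, who first showed that Wolff's scheme can reach Theorem~\ref{main}. Their additional Carleson measure comes from the Laplacian of $|\tau|/|f|^2$, which is our $S$ for $G=\tau$ and $w=-u$.

Two choices account for the brevity of the present proof. First, we dualize the equation $gf=\tau$ itself in $L^1$, so no lifting theorem and no factorization is required. Second, we treat $\tau\,(f\wedge h)$ as a single analytic function and never split $(\tau W)'-2(\p u)\tau W$ into summands. The Laplacian of $|\tau W|/|f|^2$ controls this whole expression at once. This one step replaces the embeddings on vector bundles, the square root of $\tau$, and the additional Carleson measure of \cite{HW}.

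\subsection{A condition without $\psi$}
The function $\psi$ served only to provide a function $w\in C^2$ with $0\le w\le1$ and constants $a,b>0$ such that
$$
\frac{|\tau|}{|f|^2}\le a,\qquad \frac{|\tau|}{|f|^2}\,\Delta\ln|f|^2\le b\,\Delta w .
$$
These inequalities are preserved when $f,\tau,w$ are composed with $z\mapsto rz$. Thus, if $\|f\|_\infty\le1$, $f$ has no zeros, and they hold in $\D$, the same proof gives a solution with $\|g\|_\infty\le2a+2eb$. This condition is only sufficient. We make no claim on the two questions raised in \cite[Section~4]{Tr07}: to find a necessary and sufficient condition, and to decide whether the integrability of $\psi$ in Theorem~\ref{main} is sharp.

\end{document}
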